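\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\ol}{\overline}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Tameness of higher order]{Tameness of higher order and the Furstenberg tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

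\begin{abstract}
A dynamical system is tame when no sequence of group elements is independent for a pair of disjoint closed sets. We call it $k$-tame when the same holds for the ordered products of $k$ sequences, and we prove a Bourgain--Fremlin--Talagrand dichotomy for this notion. For an arbitrary acting group we show that (i) a minimal $k$-tame system is PI of order at most $k$, and (ii) a metric minimal distal system is $k$-tame iff its Furstenberg tower has height at most $k$. For countable groups, (iii) every ergodic measure on a metric $k$-tame system is distal of height at most $k$. All three results extend to countable ordinals, and every factor in the Furstenberg tower is thereby described by independence alone. For an abelian group, a metric minimal distal system has an independence set $B+C$, with $B$ and $C$ infinite, iff its height is greater than two.
\end{abstract}

\subjclass[2020]{Primary 37B05; Secondary 37A15, 05D10}
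\keywords{Tame system, enveloping semigroup, independence, distal system, Furstenberg tower, PI system, Ellis group}

\maketitle

\section*{Introduction}

Let a group $\Ga$ act by homeomorphisms on a compact metric space $X$, with enveloping semigroup $E(X,\Ga)\subset X^X$. Following K\"ohler \cite{Ko}, Glasner and Megrelishvili \cite{GM} deduced a dichotomy from the theorems of Rosenthal \cite{Ro} and of Bourgain, Fremlin and Talagrand \cite{BFT}: either $E(X,\Ga)$ contains a copy of $\beta\N$, or every sequence in $\Ga$ has a subsequence which converges pointwise on $X$. Systems of the second kind are called {\em tame}. The condition has a combinatorial form. A family $(\ga_i)$ in $\Ga$ is {\em independent} for a pair of sets $A_0,A_1\subset X$ if all the finite intersections $\bigcap_i\ga_i^{-1}A_{s(i)}$, with $s(i)\in\{0,1\}$, are nonempty. A system is tame iff no infinite family is independent for a pair of disjoint closed sets (Kerr and Li \cite{KL}).

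Glasner \cite{G06} discovered that tameness governs the structure of a minimal system. He proved that a tame minimal distal system is equicontinuous, and that for abelian $\Ga$ a tame minimal system is PI (proximal-isometric). It was then shown that, for abelian $\Ga$, such a system is an almost one-to-one extension of an equicontinuous one \cite{Hu,KL,G07}, and that the extension is regular \cite{FGJO}. General groups were treated in \cite{G18}. From that work it was deduced, in \cite{CGK} for metric systems and in \cite[Theorem 11.7]{BZ} in general, that the Ellis group of a tame minimal system is Hausdorff; see \cite{HK} for recent consequences.

All of these theorems concern the first step of the structure theory. They say that tameness leaves room for only one isometric extension. The dichotomy sees nothing beyond that step: the skew product $(x,y)\mapsto(x+\theta,y+x)$ falls on the same side as a system of positive entropy. The purpose of this paper is to show that every step of the Furstenberg tower, finite or transfinite, is detected by independence, and to extend the structure theorem to each of these levels.

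Call $(X,\Ga)$ {\em $k$-tame} if there are no $k$ sequences $\ga^1,\dots,\ga^k$ in $\Ga$ whose ordered products
$$
\ga^1_{n_1}\ga^2_{n_2}\cdots\ga^k_{n_k},\qquad n_1<n_2<\dots<n_k,
$$
are independent for a pair of disjoint closed sets. Thus $1$-tame means tame. For finite $k$ our main result is the following.

\medskip
{\em For any group $\Ga$, a minimal $k$-tame system is PI of order at most $k$. A metric minimal distal system is $k$-tame iff its Furstenberg tower has height at most $k$.}
\medskip

In the first section we prove the dichotomy of order $k$, which expresses $k$-tameness through convergence of subsequences and through the enveloping semigroup. It implies that orders of tameness add along extensions. In the second section we define $\al$-independence for every countable ordinal $\al$ and prove the structure theorem, with no assumption of metrizability. In the third section we show that two points of a metric minimal distal system have the same image in the $\al$-th Furstenberg factor iff all pairs of their neighborhoods are $\al$-independent. The fourth section bounds the height of the Furstenberg--Zimmer tower of an ergodic measure; minimality is not needed there. In the last section we ask whether the restriction $n_1<\dots<n_k$ can be removed for distal systems. We prove that it can when $k=2$, and leave the case $k\ge3$ open.

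Independence along {\em finite} patterns of higher order has been studied before. Dong, Donoso, Maass, Shao and Ye \cite{DDMSY} and Qiu \cite{Q} showed that excluding suitable finite IP-sets forces a minimal cascade to be an almost one-to-one extension of an inverse limit of nilsystems. Cai and Shao \cite{CS} treat arithmetic progressions. In model theory, finite boxes give Shelah's notion of $k$-dependence \cite{CPT}. For minimal distal systems and $k=1$, finite and infinite independence detect the same factor. At higher orders the finite patterns lead to nilsystems, while the infinite ones, as we show, lead to the Furstenberg tower.

Two of our arguments start from classical ideas. The use of the Galvin--Prikry theorem in Section 1 extends Farahat's proof \cite{Fa} of Rosenthal's theorem. Lemma \ref{move} rests on the ``Ellis trick'' from the proof of the PI structure theorem \cite{EGS}, \cite[Chapter X]{G76}. For the abstract theory of minimal systems see \cite{G76} and \cite{Au}.

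\section{A dichotomy of order $k$}

Throughout, $\Ga$ is a discrete group, $\N=\{1,2,\dots\}$, and a system is an action of $\Ga$ by homeomorphisms on a compact Hausdorff space. A family $(\ga_i)_{i\in I}$ is {\em independent for $(A_0,A_1)$ on} a closed set $K\subset X$ if for every finite $J\subset I$ and every $s:J\to\{0,1\}$ there is $x\in K$ with $\ga_ix\in A_{s(i)}$ for all $i\in J$. We say that $x$ {\em realizes} $s$. When $A_0$ and $A_1$ are closed, compactness allows $J=I$. If no pair is named, we mean some pair of disjoint closed sets. If $K$ is not named, we mean $K=X$.

A {\em $k$-array} $\ga=(\ga^1,\dots,\ga^k)$ is a list of $k$ sequences in $\Ga$. A {\em subarray} is obtained by passing to a subsequence of each. Let $[S]^k$ denote the set of $k$-element subsets of $S$. For $a=\{n_1<\dots<n_k\}\in[\N]^k$ put $\ga_a=\ga^1_{n_1}\cdots\ga^k_{n_k}$. The array is independent if the family $(\ga_a)$ is. We allow $k=0$, in which case the family consists of the identity $\ga_\emptyset=e$.

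\begin{defn}
The system $(X,\Ga)$ is {\em $k$-tame} if no $k$-array is independent. A closed set $K\subset X$ is {\em tame for} the array $\ga$ if no subarray of $\ga$ is independent on $K$.
\end{defn}

Tameness for an array passes to subarrays and to closed subsets. For $k=0$ it means that $K$ has at most one point. Note also that every subarray of an independent array $\ga$ has a further subarray which is independent. It suffices to {\em interlace} the sequences, that is, to thin them out until the index in $\ga$ of every $n$-th term is smaller than the index of every $(n+1)$-st term.

In the rest of this section all systems are metric. A compact metric space has a countable collection of pairs $(U_0,U_1)$ of open sets with disjoint closures, such that any two disjoint closed sets lie in the two members of one pair. We call these {\em basic pairs}. For a sequence $\del=(\del_n)$ in $\Ga$, let $\om(\del,x)$ be the set of cluster points of the sequence $(\del_nx)$. For a $k$-array $\ga$ put $\ga^-=(\ga^1,\dots,\ga^{k-1})$.

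\begin{lem}\label{limit}
Let $I$ be the union of finite sets $I_1\subset I_2\subset\cdots$, and let $A_0,A_1$ be closed. Suppose that the family $(\ga_i\del_n)_{n\in\N,\,i\in I_n}$ is independent for $(A_0,A_1)$ on $K$. Then for some $x\in K$ the family $(\ga_i)_{i\in I}$ is independent for $(A_0,A_1)$ on $\om(\del,x)$.
\end{lem}

\begin{proof}
Take a sequence $(\sigma_n)$ which has every point of $\{0,1\}^I$ as a cluster point. Choose $x\in K$ with $\ga_i\del_nx\in A_{\sigma_n(i)}$ for all $n$ and all $i\in I_n$. Given $\sigma\in\{0,1\}^I$, pass to a subsequence along which $\sigma_n\to\sigma$ and $\del_nx$ converges. The limit realizes $\sigma$.
\end{proof}

\begin{prop}\label{reduce}
Let $k\ge1$. A closed set $K$ is tame for a $k$-array $\ga$ iff every subarray of $\ga$ has a further subarray $\del$ such that $\om(\del^k,x)$ is tame for $\del^-$ for every $x\in K$.
\end{prop}

\begin{proof}
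Suppose that a subarray $\eta$ of $\ga$ is independent on $K$. Any subarray $\del$ of $\eta$ has a subarray $\zeta$ which is independent on $K$. By Lemma \ref{limit}, for some $x\in K$ the array $\zeta^-$ is independent on $\om(\zeta^k,x)\subset\om(\del^k,x)$. So the condition fails.

Conversely let $K$ be tame for $\ga$. As this passes to subarrays, it is enough to find one suitable subarray $\del$ of $\ga$. Fix a basic pair $(U_0,U_1)$. We shall find $\del$ with the following property.
\begin{itemize}
\item[$(*)$] For no $x\in K$ is a subarray of $\del^-$ independent for $(U_0,U_1)$ on $\om(\del^k,x)$.
\end{itemize}
This property passes to subarrays and is unaffected by finitely many additional terms. A diagonal argument over the basic pairs will therefore finish the proof.

Let $(\sigma_n)$ have every point of $\{0,1\}^{[\N]^{k-1}}$ as a cluster point. Define $s^*:[\N]^k\to\{0,1\}$ by $s^*(a\cup\{n\})=\sigma_n(a)$ whenever $n$ exceeds all the elements of $a$. For any $s:[\N]^k\to\{0,1\}$ we can choose recursively $0=c_0<c_1<c_2<\cdots$ so that
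\begin{equation}\label{universal}
s^*(\{c_n:n\in a\})=s(a)\qquad\text{for all } a\in[\N]^k.
\end{equation}
If each $c_n$ is chosen as small as possible, it depends only on the finitely many values $s(a)$ with $\max a\le n$. Hence $c_n\le d_n$ for some integers $d_n$ which do not depend on $s$.

Cut an infinite set $M\subset\N$ into consecutive blocks of $k$ elements. Let $\ga(M)$ be the subarray whose $j$-th sequence has $n$-th term $\ga^j_m$, where $m$ is the $j$-th element of the $n$-th block. Let $\Ccal$ be the collection of those $M$ for which some $x\in K$ satisfies
$$
\ga(M)_a\,x\in\ol{U}_{s^*(a)}\qquad\text{for all } a\in[\N]^k.
$$
By compactness of $K$, if $M\notin\Ccal$ then this is decided by a finite initial segment of $M$. So $\Ccal$ is closed in the space of infinite subsets of $\N$. By the Galvin--Prikry theorem \cite{GP} there is an infinite $L$ such that either all the infinite subsets of $L$ lie in $\Ccal$, or none does.

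Suppose that all do. Choose $M\subset L$ so that, for each $n$, at least $kd_n$ elements of $L$ lie before the $n$-th block of $M$ and after all its earlier blocks. Given $s$, take $(c_n)$ as in \eqref{universal}, and for each $n$ add $k(c_n-c_{n-1}-1)$ of these elements to $M$. We obtain a set $M'\subset L$ whose $c_n$-th block is the $n$-th block of $M$. A point witnessing $M'\in\Ccal$ then realizes $s$ for the array $\ga(M)$ and the pair $(\ol U_0,\ol U_1)$. Thus $\ga(M)$ is independent on $K$, contrary to the hypothesis.

So no infinite subset of $L$ lies in $\Ccal$. Put $\del^j=(\ga^j_m)_{m\in L}$. Suppose that $(*)$ fails for a point $x$ and a subarray $\zeta$ of $\del^-$. We construct $M\subset L$ in increasing order, block by block. For $j<k$ let the $j$-th element of the $n$-th block be the index of a term of $\zeta^j$, whose position in $\zeta$ is later than the positions of all the terms used in earlier blocks. The products of $\ga(M)^-$ will then form a subfamily of the products of $\zeta$. Consequently the open set
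$$
\bigcap\Big\{\big(\ga(M)^-_a\big)^{-1}U_{s^*(a\cup\{n\})}:\ a\in[\{1,\dots,n-1\}]^{k-1}\Big\},
$$
which depends only on the earlier blocks, meets $\om(\del^k,x)$. It therefore contains $\ga^k_mx$ for infinitely many $m\in L$, and we end the $n$-th block with such an $m$. Now $x$ witnesses $M\in\Ccal$, a contradiction.
\end{proof}

\begin{prop}\label{permanence}
For metric systems the following hold.
\begin{enumerate}
\item Subsystems, factors and finite products of $k$-tame systems are $k$-tame.
\item Let $\pi:X\to Y$ be a factor map. If $Y$ is $k$-tame and every fiber of $\pi$ is tame for every $l$-array, then $X$ is $(l+k)$-tame.
\end{enumerate}
\end{prop}

\begin{proof}
1. Only products need an argument. We show by induction on $k$ that if $K$ and $K'$ are tame for a $k$-array, then so is $K\times K'$. This is clear for $k=0$. For $k\ge1$, every subarray has a further subarray $\del$ which satisfies the condition of Proposition \ref{reduce} for both $K$ and $K'$. Since
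$$
\om(\del^k,(x,x'))\subset\om(\del^k,x)\times\om(\del^k,x'),
$$
the induction hypothesis shows that $\del$ satisfies it for $K\times K'$.

2. We show by induction on $j$ that a closed set $K\subset X$ is tame for an $(l+j)$-array whenever $\pi(K)$ is tame for the array of its last $j$ sequences. For $j=0$ the set $K$ lies in a fiber. For $j\ge1$, given a subarray, thin out its last $j$ sequences by applying Proposition \ref{reduce} to $\pi(K)$, and call the result $\del$. For $x\in K$ we have $\pi(\om(\del^{l+j},x))\subset\om(\del^{l+j},\pi x)$. By the induction hypothesis $\om(\del^{l+j},x)$ is tame for $\del^-$. Now apply Proposition \ref{reduce} to $K$.
\end{proof}

\begin{thm}[The dichotomy of order $k$]\label{dichotomy}
For a metric system $(X,\Ga)$ and $k\ge1$ the following are equivalent.
\begin{enumerate}
\item $(X,\Ga)$ is $k$-tame.
\item Every $k$-array has a subarray $\del$ such that $\om(\del^k,x)$ is tame for $\del^-$ for every $x\in X$.
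\item For no $k$-array does the map $a\mapsto\ga_a$ extend to an embedding of the Stone--\v{C}ech compactification of $[\N]^k$ into $E(X,\Ga)$.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (1) and (2) follows from Proposition \ref{reduce}. If an array is independent, then distinct ultrafilters on $[\N]^k$ give distinct limits in $E(X,\Ga)$. So (3) implies (1).

Suppose that (3) fails for $\ga$. For each $s:[\N]^k\to\{0,1\}$ the two sets $\{\ga_a:s(a)=i\}$, $i=0,1$, have disjoint closures in $X^X$. By compactness these closures have disjoint projections to some finite set of coordinates. Hence $s$ is realized by a point of some power $X^m$, for the closures of some basic pair of $X^m$. For fixed $m$ and a fixed pair, the set of all $s$ so realized is closed. By Baire's theorem one of these countably many sets contains a cylinder. After deleting the same finite number of initial terms from each sequence, we get an array which is independent in $X^m$. By Proposition \ref{permanence}, $X$ is not $k$-tame.
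\end{proof}

For $k=1$, condition (2) says that every sequence in $\Ga$ has a pointwise convergent subsequence. In the same way, a fiber is tame for every $1$-array iff every sequence in $\Ga$ has a subsequence which converges pointwise on that fiber. Call an extension {\em fiberwise tame} if all its fibers have this property. Isometric extensions are fiberwise tame by the Arzel\`a--Ascoli theorem. Skew products by homeomorphisms of the circle are fiberwise tame by Helly's selection theorem. Proposition \ref{permanence} gives the following supply of examples.

\begin{cor}\label{towers}
A metric system obtained from the one point system by $k$ fiberwise tame extensions is $k$-tame.
\end{cor}

\section{Minimal $k$-tame systems are PI of order $k$}

In this section the systems need not be metrizable. Let $\al\ge1$ be a countable ordinal. A {\em level function} is a map $\ell$ from $\N$ to the ordinals less than $\al$ which takes each value infinitely often. A {\em word} is a finite set $w=\{n_1<\dots<n_r\}\subset\N$ with $\ell(n_1)>\dots>\ell(n_r)$. Its {\em level} is $\ell(n_r)$, and the level of the empty word is $\al$. Given a sequence $(b_n)$ in $\Ga$, we write $b_w=b_{n_1}\cdots b_{n_r}$ for any finite set $w=\{n_1<\dots<n_r\}$.

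\begin{defn}
A pair $(U_0,U_1)$ of subsets of $X$ is {\em $\al$-independent} if there are a level function and a sequence $(b_n)$ such that the family $(b_w)$, indexed by all the words, is independent for $(U_0,U_1)$.
\end{defn}

Suppose that $\al=k$ is finite. Let $\ga^j$ be the subsequence of the $b_n$ with $\ell(n)=k-j$, and interlace these $k$ sequences. The result is a $k$-array which is independent for the same pair. Hence {\em in a $k$-tame system no pair of disjoint closed sets is $k$-independent}.

We first describe a scheme for building $\al$-independence, which will be used again in Section 4. Fix $\ell$, $U_0$ and $U_1$, and suppose that $b_1,\dots,b_n$ have been chosen. For $\xi\le\al$ let $\Ucal^n_\xi$ be the finite collection of the sets $\bigcap_wb_w^{-1}U_{s(w)}$. Here $w$ runs over the words in $\{1,\dots,n\}$ of level at least $\xi$, and $s$ is an arbitrary $\{0,1\}$-valued function. If $b_{n+1}=b$ and $\ell(n+1)=\la$, the new words are the sets $w\cup\{n+1\}$ with $w$ of level greater than $\la$. Therefore
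\begin{equation}\label{cells}
\Ucal^{n+1}_\xi=
\begin{cases}
\Ucal^n_\xi & \text{if }\xi>\la,\\
\{U\cap b^{-1}V:\ U\in\Ucal^n_\xi,\ V\in\Ucal^n_{\la+1}\} & \text{if }\xi\le\la.
\end{cases}
\end{equation}

A {\em frame} for $b_1,\dots,b_n$ consists of a nonempty finite set $T$, sets $O_t\subset X$ for $t\in T$, and equivalence relations $\sim_\xi$ on $T$, for $\xi\le\al$, which become finer as $\xi$ increases. We require:
\begin{itemize}
\item[(F)] for all $t\in T$, $\xi\le\al$ and $U\in\Ucal^n_\xi$ there is $r\sim_\xi t$ with $O_r\subset U$.
\end{itemize}
The {\em initial frame}, for $n=0$, has $T=\{0,1\}$, $O_i=U_i$, and $0\sim_\xi1$ for all $\xi$.

Given a frame for $b_1,\dots,b_n$ and an element $b\in\Ga$, we define its {\em refinement by $b$}. Put $\la=\ell(n+1)$, let $C(t)$ be the $\sim_{\la+1}$-class of $t$, and set
$$
P=T\times\Ucal^n_{\la+1},\qquad T'=\{(t,V,r):\ (t,V)\in P,\ r\in C(t)\},
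$$
$$
O_{(t,V,t)}=O_t\cap b^{-1}V,\qquad O_{(t,V,r)}=O_r\quad\text{for } r\ne t.
$$
Declare $(t,V,r)\sim_\xi(t',V',r')$ when $r\sim_\xi r'$ and, in case $\xi>\la$, also $(t,V)=(t',V')$. Thus $T'$ contains one copy of $C(t)$ for each $(t,V)\in P$. Only the sets $O_{(t,V,t)}$ depend on $b$.

\begin{lem}\label{frame}
The refinement by $b$ is a frame for $b_1,\dots,b_n,b$. If the initial frame can be refined successively by $b_1,b_2,\dots$ so that all the sets in all the frames are nonempty, then $(U_0,U_1)$ is $\al$-independent.
\end{lem}

\begin{proof}
We check (F) at $(t,V,r)$, using \eqref{cells}. Let $\xi>\la$ and $U\in\Ucal^n_\xi$. Choose $r'\sim_\xi r$ with $O_{r'}\subset U$. Then $r'\in C(t)$, and $(t,V,r')$ is as required. Let $\xi\le\la$, and consider $U\cap b^{-1}V'\in\Ucal^{n+1}_\xi$. Choose $t'\sim_\xi r$ with $O_{t'}\subset U$. Then $(t',V',t')$ is as required. For the second assertion, (F) with $\xi=0$ shows that every member of every $\Ucal^n_0$ is nonempty.
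\end{proof}

We now recall some standard facts; see \cite{EGS}, \cite[Chapters IX and X]{G76} and \cite[Chapter 14]{Au}. The semigroup $\beta\Ga$ of ultrafilters on $\Ga$ acts on every system, and the maps $p\mapsto px$ and $p\mapsto pq$ are continuous. Fix a minimal left ideal $M\subset\beta\Ga$.

\begin{itemize}
\item[(a)] $M$ is the union of the groups $uM$, where $u$ runs over the idempotents of $M$, and $pu=p$ for all $p\in M$ and all such $u$. The group $G=uM$ acts on the set $uX$.
\item[(b)] For $S\subset G$ let $u\circ S$ be the set of limits of nets $\ga_is_i$ with $\ga_i\in\Ga$, $\ga_i\to u$ and $s_i\in S$. The map $S\mapsto G\cap(u\circ S)$ is the closure operator of the {\em $\tau$-topology} on $G$. Left and right translations are $\tau$-homeomorphisms. If $v\in M$ is another idempotent, then $g\mapsto ug$ is a group isomorphism and a $\tau$-homeomorphism of $vM$ onto $uM$.
\item[(c)] For a $\tau$-closed subgroup $H$, the intersection $H'$ of the $\tau$-closures of the $\tau$-neighborhoods of $u$ in $H$ is a $\tau$-closed subgroup. Put $G_0=G$ and $G_{\xi+1}=G_\xi'$, and take intersections at limit ordinals. Each $G_\xi$ is normal in $G$.
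\item[(d)] Let $X$ be minimal and let $A\subset G$ be the stabilizer of a point of $uX$. The $\xi$-th system in the canonical PI tower of $X$ has Ellis group $G_\xi A$. So the tower reaches a proximal extension of $X$ by stage $\al$ iff $G_\al\subset A$, that is, iff $G_\al$ fixes every point of $uX$. We then say that $X$ is {\em PI of order at most $\al$}.
\end{itemize}
For finite $k$, a system which is PI of order at most $k$ thus has a minimal proximal extension $Y_k$ with a tower
$$
Y_k\to Z_k\to Y_{k-1}\to\dots\to Y_1\to Z_1\to Y_0,
$$
where $Y_0$ is a proximal system, each $Y_j\to Z_j$ is proximal, and each $Z_{j+1}\to Y_j$ is isometric (equicontinuous).

The next lemma is the main step. It says that a small move inside a $G_\la$-orbit, followed by an element of $\Ga$, can imitate any element of $G_{\la+1}$. It is important that a single ultrafilter works for all the data.

\begin{lem}\label{move}
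The idempotent $u\in M$ can be chosen so that the following holds for every $\la<\al$. Let $(X,\Ga)$ be a system, $x\in uX$, $V\subset X$ an open set which meets $G_{\la+1}x$, and $O$ an open neighborhood of $u$ in $\beta\Ga$. Then the set
$$
B=\{b\in\Ga:\ bhx\in V\text{ for some }h\in O\cap G_\la\}
$$
belongs to the ultrafilter $u$.
\end{lem}

\begin{proof}
1. Start with any idempotent $v\in M$, and let $H_\xi$ be the series (c) of the group $vM$. This group acts on $M$ by right multiplications, which are homeomorphisms. By transfinite recursion choose decreasing nonempty closed sets $N_\xi\subset M$, $\xi\le\al$, with $N_\xi$ minimal under $H_\xi$. This is possible because the intersection of the earlier sets is nonempty and $H_\xi$-invariant.

Take $p\in N_\al$, and let $u\in M$ be the idempotent with $up=p$. If $q$ is the inverse of $vp$ in $vM$, then $pq=u(vp)q=uv=u$. Since $H_\xi$ is normal in $vM$, the set $N_\xi q$ is again minimal under $H_\xi$, and it contains $u$. Right multiplication by $h\in vM$ coincides on $M$ with right multiplication by $uh$. Hence, by (b), $N_\xi q$ is minimal under the group $G_\xi\subset uM$. It contains the orbit of $u$, which is $G_\xi$ itself.

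2. Now let $\la,x,V,O$ be given, and choose $g\in G_{\la+1}$ with $gx\in V$. Shrinking $O$, we may assume that $Ogx\subset V$. Put $S=O\cap G_\la$. By minimality, finitely many right $G_\la$-translates of $O\cap N_\la q$ cover $N_\la q$. So finitely many right translates of $S$ cover $G_\la$. It follows that the $\tau$-closure of $S$ has nonempty $\tau$-interior $W$ in $G_\la$.

The set $W$ meets $S$; take $h_0\in W\cap S$. Then $Wh_0^{-1}$ is a $\tau$-neighborhood of $u$ in $G_\la$, and its $\tau$-closure contains $G_{\la+1}$. Therefore
$$
h_0g\in h_0G_{\la+1}=G_{\la+1}h_0\subset u\circ S.
$$
Write $h_0g=\lim\ga_is_i$ with $\ga_i\to u$ and $s_i\in S$. As $h_0gx\in V$, eventually $\ga_is_ix\in V$, so that $\ga_i\in B$. Thus $u$ lies in the closure of $B$ in $\beta\Ga$, which means that $B\in u$.
\end{proof}

From now on $u$ is chosen as in Lemma \ref{move}.

\begin{thm}\label{local}
Let $(X,\Ga)$ be any system, $x_0\in uX$ and $x_1\in G_\al x_0$. Then every pair $(U_0,U_1)$ of open neighborhoods of $x_0$ and $x_1$ is $\al$-independent.
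\end{thm}

\begin{proof}
Fix any level function. Say that a frame is {\em filled} by points $x_t\in O_t\cap uX$, $t\in T$, if $x_r\in G_\xi x_t$ whenever $r\sim_\xi t$. The initial frame is filled by $x_0,x_1$. By Lemma \ref{frame} it suffices to show that a filled frame of open sets has a filled refinement.

Let $(t,V)\in P$. By (F) there is $r\in C(t)$ with $x_r\in V$, so $V$ meets $G_{\la+1}x_t$. Apply Lemma \ref{move} to $x_t$, $V$ and
$$
O=\{p\in\beta\Ga:\ px_r\in O_r\text{ for all }r\in C(t)\}.
$$
As $(t,V)$ runs over $P$ we obtain finitely many members of the ultrafilter $u$. Choose $b$ in their intersection. For each $(t,V)$ there is then $h_{t,V}\in G_\la$ such that
$$
h_{t,V}x_r\in O_r\quad\text{for all } r\in C(t),\qquad b\,h_{t,V}x_t\in V.
$$
Put $x_{(t,V,r)}=h_{t,V}x_r$. These points lie in $uX$ and in the corresponding sets of the refinement by $b$.

Suppose that $(t,V,r)\sim_\xi(t',V',r')$, so that $x_{r'}\in G_\xi x_r$. If $\xi\le\la$, then $h_{t,V}$ and $h_{t',V'}$ both belong to $G_\xi$. If $\xi>\la$, they are equal, and they normalize $G_\xi$. In both cases the two new points lie in one $G_\xi$-orbit.
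\end{proof}

\begin{thm}\label{PI}
Let $\Ga$ be any group and $(X,\Ga)$ a minimal system. If no pair of disjoint closed subsets of $X$ is $\al$-independent, then $X$ is PI of order at most $\al$. In particular, a minimal $k$-tame system is PI of order at most $k$.
\end{thm}

\begin{proof}
If $G_\al$ moved a point $x_0\in uX$ to $x_1\ne x_0$, we could apply Theorem \ref{local} to neighborhoods with disjoint closures. So $G_\al$ fixes $uX$ pointwise, and (d) applies.
\end{proof}

Together with Corollary \ref{towers} this gives a statement in which independence does not appear.

\begin{cor}\label{triangular}
If a metric system is obtained from the one point system by $k$ fiberwise tame extensions, then each of its minimal subsets is PI of order at most $k$.
\end{cor}

For example, this applies to every group of homeomorphisms of $\T^k$ of the triangular form $x\mapsto(f_1(x_1),f_2(x_1,x_2),\dots,f_k(x_1,\dots,x_k))$, where each $f_j$ is a homeomorphism in its last variable. Another class of examples comes from model theory. An independent $k$-array contains arbitrarily large independent $k$-dimensional boxes. So the action of a group definable in a $k$-dependent structure on its space of types is $k$-tame, and Theorem \ref{PI} applies to its minimal subsets.

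\begin{rmk}
For $k=1$, Theorem \ref{local} says that in a tame system $G'$ acts trivially on $uX$. This is a direct proof of the Hausdorff property of \cite{CGK,BZ}. In the metric case with $k=1$, the theorem of \cite{G18} gives further information on the proximal extensions, which we do not recover. For $k\ge2$ the proximal extensions cannot be replaced by almost one-to-one extensions, even when $\Ga=\Z$. Indeed, Glasner and Weiss \cite{GW} constructed a minimal skew product on $\T^2$ which is a proximal extension of an irrational rotation. It is $2$-tame and has no distal point.
\end{rmk}

\section{Independence determines the Furstenberg tower}

Let $(X,\Ga)$ be a metric minimal distal system. Its Furstenberg tower \cite{F63} consists of factors $\pi_\xi:X\to D_\xi$. Here $D_0$ is a point, $D_{\xi+1}$ is the largest isometric extension of $D_\xi$ within $X$, and at limit ordinals one takes inverse limits. The {\em height} of $X$ is the least $\xi$ for which $\pi_\xi$ is one-to-one. In this case $uX=X$, the tower is the canonical PI tower, and by (d) the fibers of $\pi_\xi$ are the orbits of $G_\xi$.

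\begin{thm}\label{distal}
Let $(X,\Ga)$ be a metric minimal distal system and let $\al\ge1$ be a countable ordinal.
\begin{enumerate}
\item Two points $x_0,x_1$ satisfy $\pi_\al x_0=\pi_\al x_1$ iff every pair of neighborhoods of $x_0$ and $x_1$ is $\al$-independent.
\item $X$ has height at most $\al$ iff no pair of disjoint closed sets is $\al$-independent.
\item For finite $k\ge 1$, $X$ has height at most $k$ iff it is $k$-tame.
\end{enumerate}
\end{thm}

\begin{proof}
Part (3) follows from Theorem \ref{PI} and Corollary \ref{towers}. In view of Theorem \ref{local}, parts (1) and (2) will follow once we show: {\em if a pair of closed sets $(A_0,A_1)$ is $\al$-independent, then some fiber of $\pi_\al$ meets both sets}.

Let $\ell$ and $(b_n)$ witness the independence, and let $W_\xi$ be the set of words of level at least $\xi$. By induction on $\xi\le\al$ we find a fiber $K_\xi$ of $\pi_\xi$ on which $(b_w)_{w\in W_\xi}$ is independent for $(A_0,A_1)$. Since the empty word belongs to $W_\al$, the fiber $K_\al$ will be as required. We start with $K_0=X$.

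Suppose that $K_\xi$ has been found, where $\xi<\al$. The set $\pi_{\xi+1}(K_\xi)$ is a fiber of an isometric extension. So there are $n_1<n_2<\cdots$ with $\ell(n_j)=\xi$ such that $\del_j=b_{n_j}$ converges pointwise on this set. If $w\in W_{\xi+1}$ and $w\subset\{1,\dots,n_j-1\}$, then $w\cup\{n_j\}\in W_\xi$ and $b_{w\cup\{n_j\}}=b_w\del_j$. By Lemma \ref{limit} there is $x\in K_\xi$ such that $(b_w)_{w\in W_{\xi+1}}$ is independent for $(A_0,A_1)$ on $\om(\del,x)$. This set lies in the fiber over $\lim_j\del_j\pi_{\xi+1}(x)$, which we take as $K_{\xi+1}$.

Let $\xi$ be a limit ordinal. Choose ordinals $\xi_j$ increasing to $\xi$, and points $y_j\in K_{\xi_j}$ which converge to some $y$. Let $K_\xi$ be the fiber of $\pi_\xi$ through $y$. Given $s:W_\xi\to\{0,1\}$, choose $z_j\in K_{\xi_j}$ realizing $s$, and let $z$ be a cluster point of $(z_j)$. Then $z$ realizes $s$. For each $\eta<\xi$ we have $\pi_\eta z_j=\pi_\eta y_j$ for large $j$, and so $\pi_\eta z=\pi_\eta y$. Hence $z\in K_\xi$.
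\end{proof}

Thus the skew product $(x,y)\mapsto(x+\theta,y+x)$, with $\theta$ irrational, is $2$-tame but not tame. Since every countable ordinal is the height of a minimal distal cascade \cite{BF}, the classes defined by the absence of $\al$-independence are all distinct, already for $\Ga=\Z$. The next proposition identifies their union. It consists of the systems which have no independent IP-set.

\begin{prop}
Let $\Ga$ be countable and let $(X,\Ga)$ be any metric system. Exactly one of the following holds.
\begin{enumerate}
\item For some countable $\al\ge1$, no pair of disjoint closed sets is $\al$-independent.
\item There is a sequence $(b_n)$ such that the family $(b_w)$, indexed by all the finite sets $w\subset\N$, is independent.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (2) excludes (1). Suppose that (1) fails. Consider the strict partial orders $\prec$ on $\N$ for which there is a sequence $(b_n)$ such that the products $b_w$, over the sets $w=\{n_1<\dots<n_r\}$ with $n_1\succ\dots\succ n_r$, form an independent family. Only the closures of basic pairs need be considered, so these orders form an analytic set. For every $\al$ it contains a well-founded order of rank $\al$, namely $\ell(m)<\ell(n)$ for a suitable level function $\ell$. By the boundedness theorem \cite[Section 31.A]{Ke} it contains an order with an infinite descending chain. This chain has a subsequence which is increasing in $\N$, and the corresponding elements $b_n$ satisfy (2).
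\end{proof}

\section{Ergodic measures on $k$-tame systems are distal}

Let $\Ga$ be countable, $(X,\Ga)$ a metric system, and $\mu$ an ergodic invariant probability measure. Let $\rho_\xi:X\to Y_\xi$ be the measurable factors in the Furstenberg--Zimmer tower of $\mu$. Thus $Y_0$ is trivial, $Y_{\xi+1}$ is the largest compact extension of $Y_\xi$ within $X$, and inverse limits are taken at limit ordinals. We say that $\mu$ is {\em distal of height at most $\al$} if $\rho_\al$ is an isomorphism. Write $\E_\xi$ for the conditional expectation with respect to $Y_\xi$. All functions below are real valued.

We use two standard facts. First, let $\mathfrak m$ be the invariant mean on the weakly almost periodic functions on $\Ga$. For a measure preserving action, the mean of $b\mapsto\langle F\circ b,F'\rangle$ is $\langle QF,F'\rangle$, where $Q$ is the projection on the invariant functions. Second, every invariant function on the relatively independent product $X\times_{Y_\la}X$ is measurable with respect to $Y_{\la+1}\times_{Y_\la}Y_{\la+1}$; see \cite{F77}, \cite{Z} and \cite[Chapter 9]{G03}. On this product we have
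$$
\|\E_\la(f\cdot g\circ b)\|_2^2=\langle(g\otimes g)\circ b,\,f\otimes f\rangle .
$$
Hence, for bounded $f$ and $g$,
\begin{equation}\label{mixing}
\E_{\la+1}g=0\quad\Longrightarrow\quad\mathfrak m_b\,\|\E_\la(f\cdot g\circ b)\|_2^2=0.
\end{equation}

\begin{thm}\label{measure}
Let $\Ga$ be countable and let $(X,\Ga)$ be a metric system in which no pair of disjoint closed sets is $\al$-independent. Then every ergodic invariant probability measure on $X$ is distal of height at most $\al$. In particular, every ergodic measure on a $k$-tame system is distal of height at most $k$.
\end{thm}

\begin{proof}
Suppose that $\rho_\al$ is not an isomorphism. Then the measure $\mu\times_{Y_\al}\mu$ is not carried by the diagonal, so it gives positive mass to $U_0\times U_1$ for some disjoint closed sets $U_0,U_1$. We show that this pair is $\al$-independent.

Fix a level function. Say that a frame is {\em charged} by an invariant probability measure $\nu$ on $X^T$ if all the one-dimensional marginals of $\nu$ equal $\mu$, if $\rho_\xi x_r=\rho_\xi x_t$ almost surely whenever $r\sim_\xi t$, and if $\nu(\prod_tO_t)>0$. The initial frame is charged by $\mu\times_{Y_\al}\mu$. By Lemma \ref{frame} it suffices to show that a frame charged by $\nu$ has a charged refinement.

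1. For $t\in T$ let $\nu_t$ be the projection of $\nu$ to $X^{C(t)}$. Under $\nu_t$ all the coordinates have the same image in $Y_{\la+1}$, hence also in $Y_\la$. Let $(\nu_{t,y})_{y\in Y_\la}$ be the disintegration of $\nu_t$ over $Y_\la$. On $X^{T'}=\prod_{(t,V)\in P}X^{C(t)}$ define
$$
\nu'=\int\bigotimes_{(t,V)\in P}\nu_{t,\rho_\la x_t}\ d\nu(x).
$$
This measure is invariant, and its projection to the block $(t,V)$ is $\nu_t$. This gives the required marginals, and the required identities for $\xi>\la$. The identities for $\xi\le\la$ hold because, in the integral, the coordinate $(t,V,r)$ has the same image in $Y_\la$ as $x_t$, and hence as $x_r$. It remains to find $b$ for which the product of the sets of the refinement by $b$ has positive $\nu'$-measure. Denote this measure by $I(b)$.

2. Let $\Omega_t=\prod_{r\in C(t)}O_r$. Let $\varphi_t:X\to[0,1]$ be the conditional $\nu_t$-probability of $\Omega_t$ given the coordinate $t$. Then
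$$
I(b)=\int\prod_{(t,V)\in P}\E_\la(\varphi_t\cdot1_V\circ b)(x_t)\,d\nu(x).
$$
Let $J(b)$ be the same expression with $\E_{\la+1}1_V$ in place of $1_V$. In both expressions all the factors lie in $[0,1]$. So by telescoping and the Cauchy--Schwarz inequality, $|I(b)-J(b)|\le\Delta(b)^{1/2}$, where
$$
\Delta(b)=|P|\sum_{(t,V)\in P}\big\|\E_\la\big(\varphi_t\cdot(1_V-\E_{\la+1}1_V)\circ b\big)\big\|_2^2 .
$$
By \eqref{mixing} we have $\mathfrak m(\Delta)=0$.

3. Put $\psi_t=\E_{\la+1}\varphi_t$. This is the conditional probability of $\Omega_t$ given the common image of the coordinates in $Y_{\la+1}$. By (F), for each $V\in\Ucal^n_{\la+1}$ there is $r\in C(t)$ with $O_r\subset V$. Therefore $\psi_t\le\E_{\la+1}1_V$. Since $\psi_t\circ b$ is $Y_{\la+1}$-measurable, we get
$$
J(b)\ge\int\prod_{(t,V)\in P}\E_\la(\psi_t\cdot\psi_t\circ b)(x_t)\,d\nu(x)=\int\Psi\cdot\Psi\circ b\ d\nu',
$$
where $\Psi=\prod_{(t,V)}\psi_t(x_{(t,V,t)})$. The mean of the right hand side is $\|Q\Psi\|_2^2\ge c^2$, where
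$$
c=\int\Psi\,d\nu'=\int\prod_{(t,V)\in P}\nu_{t,\rho_\la x_t}(\Omega_t)\,d\nu(x).
$$
The conditional probability of an event is positive almost everywhere on that event. So the last integrand is positive almost everywhere on $\prod_tO_t$, and $c>0$.

4. Using $\Delta^{1/2}\le c^2/2+\Delta/(2c^2)$ we obtain
$$
I(b)\ge\int\Psi\cdot\Psi\circ b\ d\nu'-\frac{c^2}{2}-\frac{\Delta(b)}{2c^2}.
$$
The right hand side has mean at least $c^2/2$. Hence $I(b)>0$ for some $b\in\Ga$.
\end{proof}

The case $k=1$ is the theorem that ergodic measures on tame systems have discrete spectrum (see \cite{Hu} and \cite{KL}). Since distal measures have zero entropy, a metric $k$-tame cascade has zero topological entropy. Unique ergodicity, on the other hand, is special to $k=1$: Furstenberg's minimal skew product on $\T^2$ which is not uniquely ergodic \cite{F61} is $2$-tame.

\section{When is a full sumset independent?}

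When $\Ga$ is abelian it is natural to ask for independence of a whole sumset $B_1+\dots+B_k$, with no condition on the order of the indices. For $k=2$ this stronger requirement detects the same distal systems, and a single sequence suffices.

\begin{thm}\label{sumset}
For a metric minimal distal system $(X,\Ga)$ the following are equivalent.
\begin{enumerate}
\item The height of $X$ is greater than two.
\item There is a sequence $(b_n)$ in $\Ga$ such that the family $(b_w)$, indexed by all $w\subset\N$ with $|w|\le2$, is independent.
\end{enumerate}
If $\Ga$ is abelian, they are also equivalent to:
\begin{enumerate}
\item[(3)] There are infinite sets $B,C\subset\Ga$ such that the set $B+C$ is independent.
\end{enumerate}
\end{thm}

\begin{proof}
In the abelian case (2) implies (3): take the odd and the even terms. Each of (2) and (3) provides an independent $2$-array; in (3), choose sequences in $B$ and $C$ whose ordered sums are distinct. So each implies (1), by Theorem \ref{distal}.

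Assume (1). Choose distinct points $x_0,x_1$ in one fiber of $\pi_2$, and open neighborhoods $U_0,U_1$ of them with disjoint closures. Factor maps of minimal distal systems are open, so $\Phi=\pi_2^{-1}(\pi_2U_0\cap\pi_2U_1)$ is an open neighborhood of $x_0$. Let $N$ be the preimage in $X$ of a small open ball around $\pi_2x_0$. Since $D_2\to D_1$ is isometric, the ball can be chosen so that, for all $\ga\in\Ga$,
\begin{equation}\label{small}
x,y\in N,\quad y\in G_1x,\quad\ga x\in N\quad\Longrightarrow\quad\ga y\in\Phi.
\end{equation}

Given $b_1,\dots,b_n$ and $j\le2$, let $\Vcal_j$ be the collection of the sets $\bigcap_wb_w^{-1}U_{s(w)}$, where $w$ runs over the subsets of $\{1,\dots,n\}$ with at most $j$ elements. Adding $b_{n+1}=b$ keeps $\Vcal_0=\{U_0,U_1\}$. For $j=1,2$ it replaces $\Vcal_j$ by the sets $U\cap b^{-1}V$ with $U\in\Vcal_j$ and $V\in\Vcal_{j-1}$. Call a point $x\in N$ {\em good} if every member of $\Vcal_1$ meets $N\cap G_1x$. We choose the $b_n$ so that at each stage every member of $\Vcal_2$ contains a good point. This gives (2). For $n=0$ the points $x_0,x_1$ are good. The inductive step uses Lemma \ref{move} twice.

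Let $U\in\Vcal_2$ and $V\in\Vcal_1$. Take a good point $x\in U$, and points $y_W\in W\cap N\cap G_1x$ for $W\in\Vcal_1$. Apply Lemma \ref{move}, with $\la=0$, to $x$, the open set $V\cap N$, and
$$
O=\{p:\ px\in U\cap N\text{ and }py_W\in W\cap N\text{ for all }W\in\Vcal_1\}.
$$
Since $G_1$ is normal in $G$, the point $hx$ is good for every $h\in O\cap G$. We obtain one element $c\in\Ga$, and for each $(U,V)$ a good point $x_{U,V}\in U$, such that $cx_{U,V}\in V\cap N$.

Next, for each $(U,V)$, each $W\in\Vcal_1$ and each $i\in\{0,1\}$, choose $y\in W\cap N\cap G_1x_{U,V}$. By \eqref{small} we have $cy\in\Phi$, so the fiber $G_2y$ meets $c^{-1}U_i$. Apply Lemma \ref{move} with $\la=1$. We obtain one element $d\in\Ga$, and for each $(U,V,W,i)$ an element $h\in G_1$, such that
$$
hy\in W\cap N,\qquad dhy\in c^{-1}U_i.
$$
The admissible elements $d$ form a member of $u$, and $u$ acts on $X$ as the identity. So we may also require that $dx_{U,V}\in c^{-1}V$ for all $(U,V)$.

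Put $b_{n+1}=b=cd$. Then $x_{U,V}\in U\cap b^{-1}V$. Moreover $hy$ lies in $W\cap b^{-1}U_i$ and in $N\cap G_1x_{U,V}$, so $x_{U,V}$ is good at the new stage.
\end{proof}

This proof uses the fact that the set $\Phi$ in \eqref{small} is fixed once and for all. For three summands the corresponding set shrinks during the construction, and we do not know whether the theorem extends.

\begin{prob}
Let $\Ga$ be abelian and $k\ge3$. Does every metric minimal distal system of height greater than $k$ have an independence set $B_1+\dots+B_k$ with all the $B_j$ infinite?
\end{prob}

\end{document}
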